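# Minimal Garuti Liftings of Galois Covers between Smooth Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Garuti, every Galois cover of curves in characteristic $p$ lifts to characteristic $0$ if the covering curve is allowed to acquire cusps. We determine how singular the lifting has to be. Every cover has such a lifting whose generic different is at most $6n^2$ times the special different, where $p^n>1$ is the order of a Sylow $p$-subgroup. Next, take any $p$-group and the covers whose ramification is bounded by a filtration of Zassenhaus type, and let $d$ be their number of moduli. For the general such cover, the least number of branch points of a lifting lies between $d+1$ and $\frac{p}{p-1}d+1$. It equals $d+1$ when the jumps of the filtration are less than $p$. The same equality holds at every level of a uniform $p$-adic Lie tower whose first jump is less than $p$.

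**Contents.**

- §0. Introduction
- §1. Background
- §2. Untilting Covers of a Disc
- §3. Kummer Classes with Few Branch Points
- §4. Covers Bounded by a Filtration
- §5. Construction of the Liftings
- §6. The Lower Bound

## §0. Introduction

Let $R$ be a complete discrete valuation ring of characteristic $0$, with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $X$ be a smooth proper $R$-curve, and let $f_k:Y_k\to X_k$ be a Galois cover of smooth connected curves with group $G$.

The lifting problem asks for a smooth lifting of $f_k$ over a finite extension of $R$. One exists if the inertia groups are cyclic. This is the Oort conjecture, proved by Obus–Wewers and Pop ([Ob-We], [Po]). Recent preprints treat dihedral and metacyclic inertia ([Hay], [Ka-Ra]). For most other inertia groups there are covers with no smooth lifting (cf. [Ch-Gu-Ha]). The following result applies to all covers.

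**Theorem (Garuti [Ga]).** *Over some finite extension $R'/R$ there is a $G$-cover $Y'\to X\times_RR'$, with $Y'$ normal, whose special fibre is reduced and unibranch and has normalisation $f_k$.*

Following Saïdi [Sa], we call $Y'$ a *Garuti lifting*. Let $\delta_K$ be the degree of the different of its generic fibre, and $\delta_k$ that of $f_k$. Then $\delta_K-\delta_k$ is twice the sum of the $\delta$-invariants of the cusps of $Y'_k$.

Saïdi studied the Garuti liftings of a cyclic cover which minimise $\delta_K$ above a given lifting of a subcover. He called them fake when they are singular, since he expected this never to happen. For other groups it does happen, and the lifting problem becomes quantitative.

**Problem.** *How small can the generic different, or the number of branch points, of a Garuti lifting be?*

Garuti's proof is an approximation argument and gives no bound. We know of no earlier bound, apart from those obtained from smooth liftings.

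The problem is local. A *local $G$-cover* is a Galois extension $L/k((t))$ with group $G$. We write $\nu(L)$ for the least number of geometric branch points of a Garuti lifting of $L$ (cf. 1.2). We have $G=P\rtimes M$, where $P$ is a $p$-group and $M$ is cyclic of order $m$ prime to $p$. We assume $P\neq1$. Our first result holds without any restriction (cf. 3.2).

**Theorem A.** *Let $L$ be a local $G$-cover with highest upper jump $u$. Let $|P|=p^n$, and let $\ell\le n$ be the length of the lower exponent-$p$ central series of $P$. Then*
$$\nu(L)\le n\lceil \ell u\rceil+\ell+1 .$$
*Consequently, if $G$ is any finite group whose Sylow $p$-subgroups have order $p^n>1$, every $G$-cover $f_k$ has a Garuti lifting with $\delta_K\le 6n^2\,\delta_k$.*

The factor $6n^2$ cannot be replaced by anything smaller than $n/4$ (cf. Example 6.2.1).

Our main result identifies the quantity that governs $\nu$: it is the number of moduli of the cover. A filtration $P=F^1\supseteq F^2\supseteq\cdots$ by normal subgroups of $G$, ending in $1$, is *admissible* if
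$$[F^a,F^b]\subseteq F^{a+b},\qquad (F^a)^p\subseteq F^{pa}.$$
Put $Z_w=F^w/F^{w+1}$ and $n_w=\dim_{\mathbb F_p}Z_w$. The integers $w$ with $n_w\neq0$ are the *weights* of $F$.

Let $P^x$ be the upper ramification groups of $L/L^P$. We say that $L$ is *bounded by $F$* if $P^x\subseteq F^{\lceil x\rceil}$ for all $x>0$. It *attains* the weight $w$ if moreover $P^w\not\subseteq F^{w+1}$.

Every local cover is bounded by a rescaled Zassenhaus filtration. If $P$ is abelian, the ramification filtration is itself admissible. The covers bounded by $F$ form an irreducible family, of dimension $d$ say (cf. 4.2). "General" refers to a dense open subset of this family. For $G=P$ we have
$$d=\sum_w n_w\bigl(w-\lfloor w/p\rfloor\bigr).$$

**Theorem B.** *Let $G=P$ be any finite $p$-group and $F$ an admissible filtration.*

*(i) Every local cover $L$ bounded by $F$ satisfies*
$$\nu(L)\le d+1+\sum_w\lfloor w/p\rfloor\le \frac{p}{p-1}\,d+1 .$$
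*The sum runs over the weights of $F$, each counted once, omitting those which are divisible by $p$ and attained by $L$.*

*(ii) The general such cover satisfies $\nu(L)\ge d+1$.*

The error term does not depend on the multiplicities $n_w$. It cannot be dropped, since it is exact for $G=\mathbb Z/p\mathbb Z$. When it vanishes, the problem is solved exactly for the general cover.

**Theorem C.** *(i) If all weights of $F$ are less than $p$, the general $P$-cover bounded by $F$ has $\nu(L)=1+\sum_w n_ww$. Its least generic different is $|P|(1-1/p)\,\nu(L)$.*

*(ii) Let $\Gamma$ be a uniform pro-$p$ group of dimension $r$, and let $w$ be prime to $p$. Filter $P=\Gamma/\Gamma^{p^j}$ by giving $\Gamma^{p^i}/\Gamma^{p^{i+1}}$ the weight $p^iw$. For every $j\ge1$, the general cover bounded by this filtration satisfies*
$$0\le \nu(L)-d-1\le\lfloor w/p\rfloor .$$
*In particular $\nu(L)=rp^{j-1}w+1$ if $w<p$.*

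For $r=1$ the liftings we construct are smooth, and we recover the Oort conjecture for the jumps $w,pw,\dots,p^{j-1}w$. Thus (ii) extends this case of the conjecture to non-commutative $p$-adic Lie groups.

A tame part changes the estimates only by a term independent of the jumps.

**Theorem D.** *Let $G=P\rtimes M$ with $|P|=p^n$, and let $F$ be admissible. Every local $G$-cover bounded by $F$ satisfies*
$$\nu(L)\le d+1+2n+\sum_w\lceil w/mp\rceil\le\frac p{p-1}\,d+5n+1,$$
*where the sum runs over the weights of $F$. The general one satisfies $\nu(L)\ge d+1$.*

Outside the cases above we do not determine $\nu$ exactly (cf. Questions 6.2.3).

As in [Ga] and [Ob-We], we climb a central series. At each step we solve an embedding problem in characteristic $0$, and then correct the solution by a Kummer class. The cost of the correction depends on the radius of the disc on which this class is defined. The main new tool is a functor which untilts $p$-group covers of a disc up to a critical radius. It shows in particular that the étale lifting of a $p$-group cover of $\mathbb A^1_k$ with highest jump $u$ converges on the open disc of radius $|p|^{-p/((p-1)u)}$ (Theorem 2.1.3).

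Several ingredients have precedents.

- The passage between the two characteristics for covers of small ramification goes back to Deligne [De]. A perfectoid version for local fields is due to Hattori [Hat].
- For cyclic groups the critical radius appears in [Ob-We], and Proposition 3.1.2 corresponds to the solution of their Cartier equation.
- Making different subcovers share branch points is an idea of Green and Matignon [Gr-Ma].
- Finite flatness is used to solve lifting equations in [Ka-Ra] and [Hay].
- The construction in 4.1 is Witt's [Wi], with degrees added.
- Dimension counts for wild covers are found in [Pr].

Section 1 recalls Garuti liftings, ramification and tilting. Section 2 constructs the untilting functor and compares Kummer classes with Artin–Schreier classes. Section 3 approximates Kummer classes and proves Theorem A. Section 4 gives equations for the covers bounded by $F$. The upper bounds are proved in §5. The lower bound and Theorem C are proved in §6.

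## §1. Background

### 1.1 Notations

Let $C$ be the completion of $\overline K$, and $C^\flat$ its tilt, normalised by $|a|=|a^\sharp|$. Both fields are algebraically closed with residue field $k$, and $k\subset C^\flat$. Fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$, and put
$$\eta=|\epsilon-1|=|\zeta_p-1|^p=|p|^{p/(p-1)},\qquad \rho_w=\eta^{-1/w}\quad(w\ge1).$$

All radii lie in $|C^\times|$. We write $D(\rho)=\{|z|\le\rho\}$ and $A(\tau,\rho)=\{\tau\le|z|\le\rho\}$ over $C$. The same domains over $C^\flat$ are $D^\flat(\rho)$ and $A^\flat(\tau,\rho)$. The supremum norm on the circle $|z|=\tau$ is $|\cdot|_\tau$. For a function with values in $Z\otimes C^\flat$, where $Z$ is an $\mathbb F_p$-vector space, we take the maximum over the coordinates.

Let $[\phi]$ be the Kummer class of a unit $\phi$, with $\mu_p$ identified with $\mathbb Z/p$ through $\zeta_p$. Let $\langle h\rangle$ be the torsor $\wp(y)=h$, where $\wp(y)=y^p-y$. We have $[\phi]=0$ if $|\phi-1|<\eta$, and $\langle h\rangle=0$ if $|h|<1$.

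It follows that every class in $H^1(D(\rho),\mathbb Z/p)$ is $[\phi]$ for some $\phi\in\overline K[z]$ with $\phi(0)=1$ and $|\phi-1|_\rho<1$. Likewise, every class in $H^1(A^\flat(\tau,\rho),\mathbb Z/p)$ is $\langle h\rangle$ for a Laurent polynomial $h$ which is *reduced*, meaning that its exponents are prime to $p$.

**Lemma 1.1.1.** *If $h$ is reduced and $\langle h\rangle$ is trivial on the circle $|z|=\tau$, then $|h|_\tau<1$.*

*Proof.* Rescale so that $\tau=1$, and write $h=y^p-y$. If $|y|>1$, the dominant monomials of $h$ have exponents divisible by $p$, which is impossible. So $\bar h=\bar y^p-\bar y$ in $k[z^{\pm1}]$. Looking at the extreme exponents shows that $\bar y$ is constant. Hence $\bar h=0$. ∎

### 1.2 Garuti Liftings and Equivariant Torsors

A *Garuti lifting* of a local $G$-cover $L$ is a finite normal $R'[[T]]$-algebra, generically Galois with group $G$, whose reduction is a domain with fraction field $L$, compatibly with $G$. Here $R'/R$ is finite.

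By formal patching, Garuti liftings of the local covers at the branch points of $f_k$ glue to a Garuti lifting of $f_k$ (cf. [Ga], and [Sa], Proposition 1.2.2 and 2.5). The least number of branch points of a global lifting is therefore the sum of the local numbers $\nu$.

Write $L^P=k((1/z))$ with $z^m=1/t$. The group $M$ acts on the $z$-line by $m$-th roots of unity, over $k$, $C$ and $C^\flat$. We fix this action. An *equivariant $P$-torsor* over an $M$-stable domain $V$ is an étale $P$-torsor with an action of $G$ which extends that of $P$ and lifts the action of $M$ on $V$.

By the theorem of Harbater, Katz and Gabber [Kat], $L$ is the completion at $z=\infty$ of a connected equivariant $P$-torsor $E$ over $\mathbb A^1_k$. Conversely, a connected $P$-torsor over $\mathbb A^1_k$ is totally ramified at $\infty$. The torsor $E$ has a unique finite étale formal lifting. We call the resulting torsor over $D(1)$, or over $D^\flat(1)$, its *étale lifting*.

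Let $Z\subseteq P$ be elementary abelian, central in $P$ and normal in $G$. The obstruction to lifting an equivariant $P/Z$-torsor over $V$ to an equivariant $P$-torsor lies in $H^2(V,Z)^M$. This group vanishes when $V$ is an affine curve over an algebraically closed field. If lifts exist, then $H^1(V,Z)^M$ acts simply transitively on their isomorphism classes. We write this action as $E\mapsto E+\psi$.

**Lemma 1.2.1.** *Let $B\subset\overline K$ be a finite $M$-stable set disjoint from $D(1)$. Suppose that an equivariant $P$-torsor over $\mathbb A^1_C\setminus B$ restricts on $D(1)$ to the étale lifting of $E$. Then $\nu(L)\le|B/M|+1$.*

*Proof.* The torsor is a connected $G$-cover of the line with coordinate $T=z^{-m}$. Its branch points are algebraic, so it descends to a finite extension $K'/K$.

Over $C$, the Gauss valuation has a unique extension to the cover, and the residue extension is $k(E)/k(t)$. Lift a generator of this extension to a function on the cover, and approximate it by a function defined over $\overline K$. After enlarging $K'$, the residue extension over $K'$ is thus $k(E)/k(t)$ as well.

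The normalisation of $\mathbb P^1_{R'}$ in the cover is finite and flat. Its completion at $t=0$ is therefore a Garuti lifting of $L$. The branch points of this lifting lie in $B/M\cup\{T=0\}$. ∎

### 1.3 Jumps and Splitting over Discs

The next lemma is the description of the upper numbering used by Abbes and Saito [Ab-Sa].

**Lemma 1.3.1.** *Let $E$ be a $P$-torsor over $\mathbb A^1_k$ with highest upper jump $U$ at $\infty$, where $U=0$ if $E$ is trivial. Let $z_0\in C^\flat$ with $|z_0|>1$, and let $0<\theta<1$. Then $E$ splits over the disc $|z-z_0|\le\theta|z_0|$ if and only if $\theta<|z_0|^{-U}$.*

*Proof.* Let $I$ be an inertia group at $\infty$, and write $1/z=h(\pi)$ for a uniformiser $\pi$. Over $|z|>1$, the torsor is induced from the $I$-cover of punctured open discs defined by $h$.

Choose $\pi_0$ with $h(\pi_0)=1/z_0$. Weierstrass preparation gives $|h(\pi)-h(\pi_0)|=\prod_{g\in I}|\pi-g\pi_0|$. Moreover $|g\pi_0-\pi_0|=|\pi_0|^{i(g)}$, where $i(g)=\operatorname{ord}_\pi(g\pi-\pi)$.

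So for $x>0$ the disc $|\pi-\pi_0|\le|\pi_0|^{1+x}$ has stabiliser $I_x$. It maps onto the disc with centre $1/z_0$ and radius $|z_0|^{-1-v}$, where
$$1+v=\frac1{|I|}\sum_{g\in I}\min(i(g),1+x).$$
By [Se], IV, §3, Lemma 3, $v$ is the value at $x$ of the Herbrand function. Hence the monodromy group over the disc with $\theta=|z_0|^{-v}$ is $I^v$. ∎

### 1.4 Tilting of Annuli

Let $A=A(\tau,\rho)$. Let $A_j\to A$ be obtained by adjoining $z^{1/p^j}$, and let $A_\infty$ be the perfectoid limit. Its tilt is the completed perfection of $A^\flat$. The following three categories are equivalent ([Sc], Lemma 7.5 and Theorem 7.12; cf. also [Ke-Li]):

- finite étale covers of $A^\flat$;
- finite étale covers of $A_\infty$;
- the direct limit of the categories of finite étale covers of the $A_j$.

A cover $\mathcal Y$ of $A$ thus gives a cover $\mathcal Y^\flat$ of $A^\flat$. For $a\in C^\flat$ with $|a|=1$, the rotation $z\mapsto az$ corresponds to the automorphism $z^{1/p^j}\mapsto(a^{1/p^j})^\sharp z^{1/p^j}$ of $A_\infty$. Hence
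$$\bigl((a^\sharp)^*\mathcal Y\bigr)^\flat=a^*\mathcal Y^\flat.\tag{1}$$

**Lemma 1.4.1.** *Let $H$ be a finite $p$-group.*

*(i) The $H$-torsors over $A$ are equivalent to the pairs $(E,\iota)$, where $E$ is an $H$-torsor over $A^\flat$ and $\iota:E\simeq\epsilon^*E$. In particular, the following sequence is exact:*
$$0\to\mathbb Z/p\cdot[z]\to H^1(A,\mathbb Z/p)\to H^1(A^\flat,\mathbb Z/p)^{\epsilon}\to0.$$

*(ii) Over the unit circle, the étale lifting over $C$ of a torsor over $\mathbb G_{m,k}$ corresponds to its étale lifting over $C^\flat$, with the unique $\iota$ that reduces to the identity.*

*(iii) If $\eta\le|a-1|<1$, then $|a^\sharp-1|\le|a-1|$.*

*Proof.* (i) Rotation by $\epsilon$ corresponds to a generator of $\operatorname{Gal}(A_\infty/A)=\mathbb Z_p$. A pair $(E,\iota)$ descends to some $A_j$. There the $p^j$-th iterate of $\iota$ is an automorphism of an $H$-torsor, so it has $p$-power order. After increasing $j$ it is the identity. Then $\iota$ is a descent datum for $A_j/A$.

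(ii) On formal models that are finite étale, tilting is induced by reduction. The Galois group acts trivially on the reduction.

(iii) Put $b=(a^{1/p})^\sharp-1$. Since $\sharp$ is additive modulo $p$, we have $|b|\le|a-1|^{1/p}$. So $|a^\sharp-1|\le\max(|pb|,|b|^p)\le|a-1|$. ∎

## §2. Untilting Covers of a Disc

### 2.1 The Functor

**Definition 2.1.1.** Let $\rho>1$. A torsor $E$ over $D^\flat(\rho)$ under a finite $p$-group is *shallow* if the following hold.

(a) Its restriction to $D^\flat(1)$ is the étale lifting of a torsor $\overline E$ over $\mathbb A^1_k$.

(b) For some $\theta$ with $\eta<\theta<1$, it splits over the disc $|z-z_0|\le\theta|z_0|$ for every $z_0\in C^\flat$ with $|z_0|\le\rho$.

**Proposition 2.1.2.** *There is a functor $E\mapsto E^\sharp$ from shallow torsors over $D^\flat(\rho)$ to torsors over $D(\rho)$, with the following properties.*

*(i) Over $D(1)$, the torsor $E^\sharp$ is the étale lifting of $\overline E$. Over $A(1,\rho)$, its tilt is $E$.*

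*(ii) The functor commutes with products, change of structure group, shrinking of $\rho$, and the rotations in $M$.*

*(iii) It preserves equivariant structures, quotients, and the operation $E+\psi$.*

*Proof.* Over the polydisc $\{|z|\le\rho,\ |e|\le\theta\}$, let $\mathcal I$ be the finite étale cover of isomorphisms from $E_z$ to $E_{z(1+e)}$. The identity section over $e=0$ extends uniquely to a formal section
$$\mathcal O(\mathcal I)\to\mathcal O(D^\flat(\rho))[[e]],\qquad b\mapsto\sum_j b_je^j.$$

By (b), $\mathcal I$ splits over each fibre $z=z_0$. So $\sum b_j(z_0)e^j$ is the restriction of $b$ to a section over $|e|\le\theta$. It follows that $|b_j(z_0)|\theta^j\le\sup|b|$ for all $j$ and $z_0$. The formal section therefore converges for $|e|\le\eta$. Setting $e=\epsilon-1$ gives an isomorphism $\iota:E\simeq\epsilon^*E$.

By Lemma 1.4.1 (i), the pair $(E,\iota)$ defines a torsor over $A(1,\rho)$. Over $D^\flat(1)$ the formal section has integral coefficients, by (a). So $\iota$ reduces to the identity there. By Lemma 1.4.1 (ii), our torsor is canonically the étale lifting of $\overline E$ over the unit circle. We glue it to the étale lifting over $D(1)$, and call the result $E^\sharp$.

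Property (ii) follows from the uniqueness of the formal section. An equivariant structure consists of isomorphisms between rotations of $E$ and torsors obtained from $E$ by automorphisms of $P$. The torsor $E+\psi$ is obtained from $E\times\psi$ through $P\times Z\to P$. Hence (ii) implies (iii). ∎

**Theorem 2.1.3.** *Let $E$ be an equivariant $P$-torsor over $\mathbb A^1_k$, and let $U$ be its highest upper jump at $z=\infty$. Its étale lifting extends to an equivariant torsor over $D(\rho)$ whenever $\eta\rho^U<1$.*

*Proof.* Choose $\theta$ with $\eta<\theta<\rho^{-U}$. The base change of $E$ to $D^\flat(\rho)$ satisfies (b). For $|z_0|>1$ this is Lemma 1.3.1. For $|z_0|\le1$ the disc lies in a residue class. Now apply Proposition 2.1.2. ∎

### 2.2 Kummer Classes and Their Tilts

**Lemma 2.2.1.** *Let $\sigma>1$, and let $\phi$ be a unit on $D(\sigma)$ with $\phi(0)=1$. Then $[\phi]^\flat=\langle h\rangle$ over $A^\flat(1,\sigma)$ for a reduced polynomial $h\in C^\flat[z]$. For $1\le\tau\le\sigma$ we have*
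$$|h|_\tau<1\ \text{ if }|\phi-1|_\tau<\eta,\qquad |h|_\tau\le|\phi-1|_\tau/\eta\ \text{ otherwise}.$$

*Proof.* Choose $\tau_0\le1$ with $|\phi-1|_{\tau_0}<\eta$. Represent $[\phi]^\flat$ over $A^\flat(\tau_0,\sigma)$ by a reduced Laurent polynomial $h$. The first estimate is Lemma 1.1.1. At $\tau=\tau_0$ it shows that the negative powers of $z$ can be removed.

Suppose $|\phi-1|_\tau\ge\eta$, and choose $a\in C^\flat$ with $\eta\le|a-1|<\eta/|\phi-1|_\tau$. By Lemma 1.4.1 (iii), $|\phi(a^\sharp z)-\phi(z)|_\tau<\eta$. So $[\phi]$ is invariant under $a^\sharp$ on the circle of radius $\tau$. By (1) and Lemma 1.1.1,
$$|a-1|\,|h|_\tau=|h(az)-h(z)|_\tau<1.$$
Let $|a-1|$ tend to $\eta/|\phi-1|_\tau$. ∎

**Corollary 2.2.2.** *Let $1<\sigma<\rho_w$ and $\psi\in H^1(D(\sigma),Z)^M$. Suppose that each coordinate of $\psi$ is a class $[\phi]$ with $\phi(0)=1$ and $|\phi-1|_\tau<\eta\tau^w$ for $1\le\tau\le\sigma$. Then $\psi=\langle h\rangle^\sharp$ for some $h\in(Z\otimes C^\flat[z])^M$ with $|h|_\tau<\tau^w$ for $1\le\tau\le\sigma$.*

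*Proof.* Lemma 2.2.1 gives $h$ with these bounds. The torsor $\langle h\rangle$ is shallow, since $|h(z)-h(z_0)|\le\theta\sigma^w$ on the discs of Definition 2.1.1.

The difference $\psi-\langle h\rangle^\sharp$ vanishes on $D(1)$. On $A(1,\sigma)$ its coordinates are multiples of $[z]$, by Lemma 1.4.1 (i). As $[z]\ne0$ on the unit circle, the difference vanishes on the annulus too. The unit circle is connected, so the difference vanishes on $D(\sigma)$. Finally, replace $h$ by its average over $M$. ∎

**Lemma 2.2.3.** *Let $1<\sigma<\rho$ and $\psi\in H^1(D(\sigma),\mathbb Z/p)$. Suppose that $\psi^\flat=\langle h\rangle$ over $A^\flat(1,\sigma)$, where $h$ is a reduced Laurent polynomial with $|h|_\rho<1/\eta$. Then $\psi$ extends to $D(\rho)$.*

*Proof.* The class $\psi^\flat$ is invariant under $\epsilon$, so Lemma 1.1.1 gives $\eta|h|_1<1$. Hence $h(\epsilon z)-h(z)$ has norm less than $1$ on $A^\flat(1,\rho)$.

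By Lemma 1.4.1 (i), $\langle h\rangle$ is the tilt of a class on $A(1,\rho)$. After adding a multiple of $[z]$, this class agrees with $\psi$ on $A(1,\sigma)$. The two classes glue. ∎

We also need the boundary case of this lemma. Let $\operatorname{AH}(x)=\exp\bigl(\sum_{i\ge0}x^{p^i}/p^i\bigr)$ be the Artin–Hasse series, which lies in $\mathbb Z_p[[x]]$.

**Lemma 2.2.4.** *Let $w=p^jw'$ with $j\ge1$ and $p\nmid w'$. Put $\rho=\rho_w$ and $\sigma=\rho_{w+1}$. Let $\psi\in H^1(D(\sigma),\mathbb Z/p)$ have tilt $\langle cz^{w'}+h\rangle$ over $A^\flat(1,\sigma)$, where $h$ is reduced and*
$$|c|\rho^{w'}=1/\eta,\qquad|h|_\rho<1/\eta.$$
*Then there are $\varpi\in C$ with $|\varpi|=\rho$, and a series $\phi\in1+s\,\mathcal O_C[[s]]$ in $s=z/\varpi$, such that $\psi=[\phi]$ and $\bar\phi=\operatorname{AH}(s^{w'})$.*

*Proof.* Take any $\varpi$ of absolute value $\rho$, and put $\phi_0=\operatorname{AH}(s^{w'})$. Let $h_0$ be the polynomial given by Lemma 2.2.1 for $\phi_0$. Remove its monomials of norm less than $1$ on $D^\flat(\sigma)$.

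The function $\phi_0$ is invariant under $\mu_{w'}$. For every $r>1$ prime to $p$, we have $\prod_{\zeta\in\mu_{rw'}}\phi_0(\zeta z)=1$. By (1) and Lemma 1.1.1, each exponent of $h_0$ is divisible by $w'$ and by no such $rw'$. So $h_0=c_0z^{w'}$, and Lemma 2.2.1 gives $|c_0|\le|c|$.

Suppose $|c_0|<|c|$. By Lemma 2.2.3, $\phi_0=\phi_1g^p$, with $\phi_1$ a unit on $D(\rho)$ and $g$ a unit on $D(\sigma)$. Compare the coefficients of $s^{w'-1}$ in the logarithmic derivatives with respect to $s$.

- For $\phi_0$ the coefficient is the unit $w'$.
- For $\phi_1$ it has absolute value less than $1$.
- For $g^p$ it has absolute value less than $|p|(\rho/\sigma)^{w'}=|p|\,\eta^{-1/(p^j(w+1))}\le1$.

This is a contradiction, so $|c_0|=|c|$.

By (1), we can multiply $\varpi$ by a unit so that $c_0=c$. Then $\psi-[\phi_0]$ extends to $D(\rho)$, by Lemma 2.2.3. It is thus $[\phi_1]$ with $\phi_1(0)=1$ and $|\phi_1-1|_\rho<1$. Take $\phi=\phi_0\phi_1$. ∎

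## §3. Kummer Classes with Few Branch Points

### 3.1 Two Approximation Results

Let $|\varpi|=\rho$ and $s=z/\varpi$. A class on $D(\sigma)$, with $\sigma<\rho$, is *$(\rho,N)$-negligible* if its coordinates are Kummer classes of series $\phi\in1+s^{N+1}\mathcal O_C[[s]]$. Such a series satisfies
$$|\phi-1|_\tau\le(\tau/\rho)^{N+1}\qquad(\tau<\rho).\tag{2}$$

**Proposition 3.1.1.** *Let $Z$ be an $\mathbb F_p[M]$-module of dimension $n$, and let $\psi\in H^1(D(\rho),Z)^M$. Let $N\ge1$ and $v=\lceil N/m\rceil$. Then there are a finite $M$-stable set $B\subset\{z\in\overline K:|z|\ge\rho\}$ and a class $\psi'\in H^1(\mathbb A^1_C\setminus B,Z)^M$ such that $\psi'-\psi$ is $(\rho,N)$-negligible on every smaller disc, and*
$$|B/M|\le n\bigl(v-\lfloor v/p\rfloor\bigr)+\lceil v/p\rceil.$$
*If $m=1$, the last term can be replaced by $\lfloor v/p\rfloor$.*

*Proof.* Lift $Z$ to a $\mathbb Z_p[M]$-lattice $\widetilde Z$ with basis $\xi_1,\dots,\xi_n$. Enlarge $R$ so that $\varpi\in K$ and $\psi$ is represented by $\widetilde\psi=\sum\xi_i\otimes\phi_i$, with $\phi_i\in1+s\,\mathfrak m_R[s]$. Let $\mathbf e=\frac1m\sum_{\zeta\in M}\zeta$.

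Write $v=p\mu+h$ with $0\le h<p$. Choose $s_0,\dots,s_\mu\in R^\times$ such that the residues $\bar s_j^{\,m}$ are distinct. Let $V$ be the $R$-module of functions
$$b=\frac{q(s)}{(1-s/s_0)^h\prod_{j=1}^{\mu}(1-s/s_j)^{p-1}},\qquad q\in sR[s],\quad\deg q\le v-\mu .$$
If $m=1$ we omit the factor $(1-s/s_0)^h$.

We shall take $\psi'=\mathbf e\bigl(\sum\xi_i\otimes[1+b_i]\bigr)$, with $b_i\in\mathfrak m_RV$ after enlarging $R$ again. Each $1+b_i$ has at most $v-\mu$ zeros, all with $|s|\ge1$. Its finite poles are among the $s_j$. This gives the bound for $|B/M|$. It remains to choose the $b_i$.

*The linear problem.* Let $J=sk[s]/(s^{N+1})$, and let $J_p$ be the span of the $s^{pl}$. Adjoin to $\overline V=V\otimes k$ the $p$-th powers $(s/(s-\bar s_j))^p$ for $j\ge1$, and call the resulting space $V'$.

The sum of the $M$-translates of $V'$ consists of all $q/q_0$ with $q(0)=0$ and $\deg q\le mv$. Here $q_0$ is a fixed polynomial with $q_0(0)=1$. As $mv\ge N$, this sum maps onto $J$. So $\mathbf e(Z\otimes V')$ maps onto $\mathbf e(Z\otimes J)$, and therefore
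$$\mathbf e(Z\otimes\overline V)+(1-\mathbf e)(Z\otimes J)+Z\otimes J_p=Z\otimes J.\tag{3}$$

*The non-linear problem.* Let $\mathbb W$ be the $N$-dimensional formal group over $R$ of polynomials $1+a_1s+\dots+a_Ns^N$, under multiplication modulo $s^{N+1}$. It is a $\mathbb Z_p[M]$-module. We write $\widetilde Z\otimes\mathbb W$ additively. Consider the map
$$\Psi_0(b,g')=\mathbf e\Bigl(\sum\xi_i\otimes(1+b_i)\Bigr)+(1-\mathbf e)g',\qquad g'\in\widetilde Z\otimes\mathbb W .$$

By (3), its tangent map modulo $\mathfrak m_R$ is onto $Z\otimes J/J_p$. Restrict $(b,g')$ to a coordinate subspace on which this tangent map is an isomorphism. Then put
$$\Psi=\Psi_0+\sum\xi_i\otimes g_i^p,\qquad g_i=1+\sum_{1\le l\le N/p}g_{il}s^l.$$
This is a map between formal polydiscs of the same dimension $nN$.

Consider the fibre of $\Psi$ over the origin, modulo $\mathfrak m_R$. On it, the coefficients of $\Psi_0$ in degrees prime to $p$ vanish. These coefficients form a regular system of parameters for $(b,g')$, so $(b,g')=0$. It follows that $g_{il}^p=0$. The fibre is thus Artinian, and $\Psi$ is finite and flat.

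Hence $\widetilde\psi$ is in the image of $\Psi$ over a finite extension of $R$. Applying $\mathbf e$, we find that $\mathbf e\widetilde\psi$ and $\mathbf e\bigl(\sum\xi_i\otimes(1+b_i)\bigr)$ agree modulo $p$-th powers and modulo $s^{N+1}$. Since $\mathbf e\psi=\psi$, the proposition follows. ∎

For the classes of Lemma 2.2.4, the last term of the bound disappears.

**Proposition 3.1.2.** *Let $w$ and $\psi$ be as in Lemma 2.2.4. There is a polynomial $Q\in\overline K[z]$ of degree at most $w-w/p$, with all zeros in $|z|\ge\rho_w$, such that $[Q]-\psi$ is $(\rho_w,w)$-negligible.*

*Proof.* Let $\phi$ be given by Lemma 2.2.4. Put $\mu=w/p$ and $g=g_0+g_1s+\dots+g_\mu s^\mu$. The coefficients of $s^{w-\mu+1},\dots,s^w$ in $\phi g^p$ are $\mu$ forms in the $\mu+1$ variables $g_l$. They have a common zero, which we normalise by $\max|g_l|=1$.

Let $Q$ be the truncation of $\phi g^p$ modulo $s^{w+1}$. Then $\deg Q\le w-\mu$ and $\overline Q\ne0$. Taking derivatives in $k[[s]]$ gives
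$$s\overline Q{}'\equiv w'\,\overline Q\sum_{i\ge0}s^{w'p^i}\pmod{s^{w+1}}.$$

Suppose $\overline Q(0)=0$. The terms with $i\ge j$ then vanish modulo $s^{w+1}$. What remains has degree at most $w$ on both sides, so the congruence becomes an equality of polynomials. But the right side has degree $\deg\overline Q+\mu$, and the left side has degree at most $\deg\overline Q$. This is impossible.

So $g_0$ is a unit, and we may take $g_0=1$. Then $Q\in1+s\,\mathcal O_C[s]$ and $Q/\phi g^p\in1+s^{w+1}\mathcal O_C[[s]]$. A small change in the coefficients of $Q$ puts them in $\overline K$ without changing $[Q]$. ∎

### 3.2 Proof of Theorem A

Let $P=P_1\supset\dots\supset P_{\ell+1}=1$ be the lower exponent-$p$ central series. The highest jump of $L/L^P$ is $U=mu\ge1$. Put $N=\lfloor\ell U\rfloor$, and choose $\sigma$ with
$$\sigma^{\ell U}<1/\eta<\sigma^{N+1}.$$
By Theorem 2.1.3, the étale lifting of $E$ extends to a torsor $\mathcal E$ over $D(\sigma^\ell)$.

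We construct equivariant $P/P_{j+1}$-torsors $\mathcal Y_j$ over $\mathbb A^1_C\setminus B_j$. The set $B_j$ will be disjoint from $D(\sigma^{\ell-j})$, and on this disc we shall have $\mathcal Y_j\simeq\mathcal E/P_{j+1}$. Start with $B_0=\emptyset$.

Given $\mathcal Y_{j-1}$, lift it to a $P/P_{j+1}$-torsor $\mathcal Y'$ over the same affine curve. On $D(\sigma^{\ell-j+1})$ we have $\mathcal E/P_{j+1}=\mathcal Y'+\psi$ for some $\psi$. Let $B$ and $\psi'$ be given by Proposition 3.1.1. By (2) and the inequality $\sigma^{-N-1}<\eta$, we have $\psi'=\psi$ on $D(\sigma^{\ell-j})$. Put $\mathcal Y_j=\mathcal Y'+\psi'$ and $B_j=B_{j-1}\cup B$.

This step adds at most $v\dim(P_j/P_{j+1})+1$ orbits, where $v=\lceil N/m\rceil\le\lceil\ell u\rceil$. Lemma 1.2.1, applied to $\mathcal Y_\ell$, gives the first assertion.

Now let $f_k$ be a global $G$-cover, and consider a wild branch point with inertia group $I$ and highest jump $u$. Its contribution to $\delta_k$ is
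$$|G|\int_{-1}^\infty\bigl(1-1/|I^x|\bigr)\,dx\ \ge\ |G|(u+1)/2.$$
For a minimal local lifting, its contribution to $\delta_K$ is at most $|G|\nu\le3n^2|G|(u+1)$. Tame branch points lift smoothly. The second assertion follows by patching. ∎

## §4. Covers Bounded by a Filtration

From now on $F$ is an admissible filtration. We write $P_{(w)}=P/F^{w+1}$.

### 4.1 Equations with Weights

Let $I^a\subseteq\mathbb F_p[P_{(w)}]$ be the span of the products $(g_1-1)\cdots(g_r-1)$ with $g_i\in F^{a_i}$ and $\sum a_i\ge a$. These ideals are stable under the antipode, and the coproduct satisfies $\Delta I^a\subseteq\sum_iI^i\otimes I^{a-i}$.

We use the following theorem of Lazard: *$g-1\in I^a$ if and only if $g\in F^a$* ([La], Chapter I; [Pa], Chapter III, Theorem 1.7).

Let $x_a$ and $y_a$ be vectors of indeterminates with values in $Z_a$, whose coordinates have weight $a$. The group $M$ acts on these coordinates so that the vectors $x_a,y_a$ are invariant. We shall define rings
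$$S_w=\mathbb F_p[x_1,y_1,\dots,x_w,y_w]\big/\bigl(\wp(y_a)-x_a-q_a\bigr)_{a\le w}.$$
We write $S_w^{\le b}$ for the image of the polynomials of weight at most $b$. It is zero for $b<0$.

**Proposition 4.1.1.** *One can choose $M$-invariant elements $q_w\in Z_w\otimes S_{w-1}^{\le w}$, and compatible actions of the groups $P_{(w)}\rtimes M$ on the rings $S_w$, such that the following hold.*

*(i) $S_w$ is a Galois extension of $\mathbb F_p[x_1,\dots,x_w]$ with group $P_{(w)}$.*

*(ii) For $g\in P_{(w)}$ we have $gy_w=y_w+c_g$ with $c_g\in Z_w\otimes S_{w-1}^{\le w-1}$. If $g\in Z_w$, then $c_g=g$.*

*(iii) $I^aS_w^{\le b}\subseteq S_w^{\le b-a}$.*

*Proof.* Suppose that $S=S_{w-1}$ has been constructed. Put
$$T^{\le b}=\{r\in S^{\le b}: r^p\in S^{\le b}\}.$$
This filtration is multiplicative and satisfies (iii). The coordinates of $y_a$ lie in $T^{\le a}$.

Let $\omega=\prod(-y^{p-1})$, where $y$ runs over the coordinates of $y_1,\dots,y_{w-1}$. By (ii) and the transitivity of the trace, $\omega$ has trace $1$. It lies in $T^{\le\kappa}$, where $\kappa=(p-1)\sum_{a<w}an_a$.

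Lift bases of $Z_1,\dots,Z_{w-1}$ to elements $g_i\in P_{(w)}$. Then $\prod_i(g_i-1)^{p-1}=\sum_hh$, where $h$ runs over a set of representatives of $P_{(w-1)}$. This element lies in $I^\kappa$. Applying $\Delta$ gives
$$\sum_hh\otimes h\omega\ \in\ \sum_iI^i\otimes I^{\kappa-i}\omega\ \subseteq\ \sum_iI^i\otimes T^{\le i}.\tag{4}$$

By Lazard's theorem, $\xi\mapsto\xi-1$ embeds $Z_w$ linearly in $\mathbb F_p[P_{(w)}]/I^{w+1}$. Let $\lambda$ be a linear retraction. Then $\lambda(g\xi)=\lambda(g)+\xi$ for $\xi\in Z_w$. Define
$$c_g=\sum_h\bigl(\lambda(h)-\lambda(g^{-1}h)\bigr)\otimes h\omega\qquad(g\in P_{(w)}).$$
This does not depend on the representatives $h$. It satisfies $c_{gg'}=c_g+gc_{g'}$, and $c_\xi=\xi$ for $\xi\in Z_w$.

Extend $c$ linearly to the group algebra. Since $\lambda$ kills $I^{w+1}$, (4) gives
$$c(I^a)\subseteq Z_w\otimes T^{\le w-a}\qquad(a\ge1).\tag{5}$$
Averaging over $M$ preserves these properties and makes $c$ equivariant.

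The cocycle $b=\wp\circ c$ factors through $P_{(w-1)}$. By (5) and $b_1=0$, we have $b(I^a)\subseteq Z_w\otimes S^{\le w-a}$ for all $a\ge0$. Put
$$q_w=-\sum_hb_h\cdot h\omega.$$
Then $gq_w-q_w=b_g$, and $q_w$ has weight at most $w$ by (4). We replace $q_w$ by its average over $M$.

The formula $gy_w=y_w+c_g$ now defines the action on $S_w$, and (i) and (ii) are clear. If $g\in F^a$, then $g-1$ lowers the weight of each generator by $a$, by (5) and induction. Hence it lowers the weight of each monomial by $a$. This proves (iii). ∎

### 4.2 The Parameter Space

Let $\Omega$ be $k$ or $C^\flat$. Let $f=(f_1,\dots,f_w)$ with $f_a\in(Z_a\otimes\Omega[z])^M$. Substituting $f_a$ for $x_a$ gives an equivariant $P_{(w)}$-torsor $E(f)$ over $\mathbb A^1_\Omega$, with equations
$$\wp(y_a)=r_a,\qquad r_a=f_a+q_a(f,y).$$
Its quotient by $Z_w$ is $E(f_1,\dots,f_{w-1})$. Replacing $f_w$ by $f_w+h$ replaces $E(f)$ by $E(f)+\langle h\rangle$.

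**Lemma 4.2.1.** *Let $\rho\ge1$ and $\theta\rho^w<1$. Suppose that $|f_a|_\rho\le\rho^a$ for all $a\le w$. Then $E(f)$ splits over the disc $|z-z_0|\le\theta|z_0|$ for every $z_0\in C^\flat$ with $|z_0|\le\rho$.*

*Proof.* Choose a point $(y_a^0)$ above $z_0$. We construct solutions $y_a$ on the disc with $|y_a|\le\rho^a$ and $|y_a-y_a^0|\le\theta\rho^a$. The functions $f_a$ satisfy the analogous bounds.

Suppose that $y_1,\dots,y_{a-1}$ have been found. Since $r_a$ has weight at most $a$, we have $|r_a|\le\rho^a$ and $|r_a-r_a(z_0)|\le\theta\rho^a<1$. Take
$$y_a=y_a^0-\sum_{i\ge0}\bigl(r_a-r_a(z_0)\bigr)^{p^i}.\qquad∎$$

Let $\mathbb M$ be the affine space of all $f=(f_a)$ in which $f_a\in(Z_a\otimes k[z])^M$ is reduced and has degree at most $a$. Its dimension is
$$d=\sum_w\ \sum_{l\le w,\ p\nmid l}\dim_k(Z_w\otimes kz^l)^M .$$
The notions "bounded by $F$" and "attains $w$" make sense for disconnected torsors as well.

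**Proposition 4.2.2.** *An equivariant $P$-torsor over $\mathbb A^1_k$ is bounded by $F$ if and only if it is isomorphic to $E(f)$ for some $f\in\mathbb M$. There are finitely many such $f$ for each torsor. If one $E(f)$ is connected, the general one is connected. This is always the case when $m=1$.*

*Proof.* A torsor is bounded by $F$ exactly when its quotient by $F^{w+1}$ has highest jump at most $w$, for every $w$. The torsors $E(f)$ have this property, by Lemma 4.2.1 with $\rho=|z_0|$ and Lemma 1.3.1.

Conversely, let $E$ be bounded by $F$, and suppose $E/F^w\simeq E(f_1,\dots,f_{w-1})$. Then
$$E/F^{w+1}=E(f_1,\dots,f_{w-1},0)+\langle f_w\rangle$$
for a unique reduced invariant polynomial $f_w$. The torsor $\langle f_w\rangle$ splits over every disc where the other two torsors split. By Lemma 1.3.1 its highest jump, which is $\deg f_w$, is at most $w$. There are finitely many choices of isomorphism at each step, hence finitely many $f$.

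Suppose that the geometric generic member is disconnected. Over a finite normal cover of $\mathbb M$, the total space of the family is then normal and reducible. It is therefore disconnected, and so is every member. Since connectedness is a constructible condition, this proves the third assertion.

Finally, let $m=1$ and let $\overline E=E(f_1,\dots,f_{w-1})$ be connected. Then $E(f_1,\dots,f_w)$ is disconnected only if $\chi(f_w+q_w)\in\wp\,\mathcal O(\overline E)$ for some nonzero linear form $\chi$ on $Z_w$. Only finitely many Artin–Schreier classes on $\mathbb A^1_k$ become trivial on $\overline E$. So this excludes finitely many values of each $\chi(f_w)$, and a general $f_w$ avoids them. ∎

### 4.3 The Critical Circle

At the radius $\rho_w$, the torsor $E(f_1,\dots,f_w)$ may cease to be invariant under $\epsilon$. We compute the failure.

**Lemma 4.3.1.** *There is a polynomial map $\alpha_w:\mathbb M\to Z_w\otimes k$ with the following properties.*

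*(i) If $E(f)$ attains $w$, then $\alpha_w(f)\ne0$.*

*(ii) Let $\rho=\rho_w$, and let $f'=(f'_1,\dots,f'_w)$ be defined over $C^\flat$, with $|f'_a-f_a|_\tau<\tau^a$ for $1\le\tau\le\rho$. Let $\overline E=E(f'_1,\dots,f'_{w-1})$, which is shallow over $D^\flat(\rho)$. Use its isomorphism $\iota$ to regard $\epsilon^*E(f')$ as a lift of $\overline E$. Then, over the circle $|z|=\rho$,*
$$\epsilon^*E(f')=E(f')+\bigl\langle(\epsilon-1)\alpha_w(f)z^w\bigr\rangle .$$

*Proof.* Let $|z_0|=\rho$. Choose a section of $\overline E$ over $|z-z_0|\le\eta\rho$, as in Lemma 4.2.1. For a function $r$ on this disc and for $|e|\le\eta$, put $\partial r=r(z_0(1+e))-r(z_0)$.

Let $r$ be a polynomial of weight at most $a$ in the coordinates of $f'$ and of $y_1,\dots,y_{w-1}$. We claim that there are $r^{(0)},r^{(1)}\in k$, depending only on $f$ and polynomially on it, such that
$$|r(z_0)-r^{(0)}z_0^a|<\rho^a,\qquad|\partial r-r^{(1)}ez_0^a|<\eta\rho^a.\tag{6}$$

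This property is stable under sums, under products (with weights adding), and under increasing $a$. It holds for $f'_a$, with $r^{(0)}$ the coefficient of $z^a$ in $f_a$ and $r^{(1)}=ar^{(0)}$. If it holds for $r_a$ with $a<w$, then it holds for $y_a$. Indeed $|y_a(z_0)|\le\rho^{a/p}$, and $\partial y_a=-\sum_i(\partial r_a)^{p^i}$ with $|\partial r_a|<1$. The claim follows by induction. Put $\alpha_w=r_w^{(1)}$.

(i) Take $f'=f$, and suppose $\alpha_w(f)=0$. Then $|\partial r_w|<\eta\rho^w=1$. So $E(f_1,\dots,f_w)$ splits over the closed disc with $\theta=\eta=|z_0|^{-w}$. By Lemma 1.3.1, its highest jump is less than $w$.

(ii) Regard $\iota$ as an automorphism of the ring of $\overline E$ over the circle, covering $z\mapsto\epsilon z$. By construction, $\iota r-r$ is $\partial r$ for $e=\epsilon-1$. The torsor $\epsilon^*E(f')$ is given by
$$\wp(y^*)=\iota r_w,\qquad gy^*=y^*+\iota c_g.$$

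The cocycle $\iota c_g-c_g$ factors through $P_{(w-1)}$. By (6), its norm is at most $\eta\rho^{w-1}<1$. We may pass to perfections, since this does not change étale torsors. There the element $\omega^{1/p^i}$ has trace $1$, and its norm tends to $1$ as $i$ grows. For large $i$, the element
$$\beta=-\sum_{g\in P_{(w-1)}}(\iota c_g-c_g)\,g\omega^{1/p^i}$$
therefore has norm less than $1$ and satisfies $g\beta-\beta=\iota c_g-c_g$.

The function $y^*-y_w-\beta$ is invariant under $P_{(w)}$. So the difference of the two lifts is $\langle\iota r_w-r_w-\wp(\beta)\rangle$. By (6), the function in brackets differs from $(\epsilon-1)\alpha_w(f)z^w$ by a function of norm less than $1$. ∎

## §5. Construction of the Liftings

In 3.2 we shrank the disc at each step until the error vanished. We now keep the error and absorb it into the equations of 4.2. This lets us work near the critical radius of each weight.

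### 5.1 The Induction

For a weight $w$ put $v=\lceil w/m\rceil$. For $f\in\mathbb M$ define
$$N_w=n_w\bigl(v-\lfloor v/p\rfloor\bigr)+\begin{cases}0&\text{if }m=1,\ p\mid w\text{ and }\alpha_w(f)\ne0,\\ \lfloor w/p\rfloor&\text{in the other cases with }m=1,\\ \lceil v/p\rceil&\text{if }m>1.\end{cases}$$

**Theorem 5.1.1.** *Let $f\in\mathbb M$ be such that $E(f)$ is connected, and let $L$ be the corresponding local cover. Then $\nu(L)\le1+\sum_wN_w$, where the sum runs over the weights of $F$.*

*Proof.* For each $w\ge0$ we construct three objects:

- a finite $M$-stable set $B_w\subset\overline K$ disjoint from $D(\rho_{w+1})$;
- an equivariant $P_{(w)}$-torsor $\mathcal Y_w$ over $\mathbb A^1_C\setminus B_w$;
- polynomials $f'_a\in(Z_a\otimes C^\flat[z])^M$, for $a\le w$.

They will satisfy
$$|f'_a-f_a|_\tau<\tau^a\quad(1\le\tau\le\rho_{w+1}),\qquad\mathcal Y_w\simeq E(f'_1,\dots,f'_w)^\sharp\ \text{ over }D(\rho_{w+1}).\tag{7}$$
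The second condition makes sense. By the first condition and Lemma 4.2.1, $E(f'_1,\dots,f'_w)$ is shallow over $D^\flat(\rho_{w+1})$, with reduction $E(f_1,\dots,f_w)$.

We start with $B_0=\emptyset$. If $Z_w=0$, there is nothing to do at step $w$. Otherwise, lift $\mathcal Y_{w-1}$ to an equivariant $P_{(w)}$-torsor $\mathcal Y'$ over $\mathbb A^1_C\setminus B_{w-1}$. Put
$$E'=E(f'_1,\dots,f'_{w-1},f_w),\qquad\sigma=\rho_{w+1}.$$
The torsor $E'$ is shallow over $D^\flat(\rho)$ for $1<\rho<\rho_w$. On these discs $E'^\sharp$ is another lift of $\mathcal Y_{w-1}$, so $E'^\sharp=\mathcal Y'+\psi$.

*Claim.* There are a radius $\rho\le\rho_w$ with $\eta\rho^{w+1}>\sigma$, an $M$-stable set $B\subset\{z\in\overline K:|z|\ge\rho\}$ with $|B/M|\le N_w$, and a class $\psi'\in H^1(\mathbb A^1_C\setminus B,Z_w)^M$, such that $\psi'-\psi$ is $(\rho,w)$-negligible on $D(\sigma)$.

We have $\eta\rho_w^{w+1}=\rho_w>\sigma$. So in the second and third cases of the definition of $N_w$, we may take $\rho$ slightly smaller than $\rho_w$. The claim is then Proposition 3.1.1 with $N=w$.

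In the first case we take $\rho=\rho_w$, and write $w=p^jw'$ with $p\nmid w'$. The torsor $\mathcal Y'$ is defined over all of $D(\rho)$. Over $A^\flat(1,\rho)$ we can therefore write
$$E'=\mathcal Y'^\flat+\langle h\rangle,$$
with $h$ a reduced Laurent polynomial. Over $A^\flat(1,\sigma)$ we then have $\psi^\flat=\langle h\rangle$.

By Lemma 1.4.1 (i) and (7), the lift $\mathcal Y'^\flat$ of $E(f'_1,\dots,f'_{w-1})$ is fixed by $\epsilon$. Put $\alpha=\alpha_w(f)$. On the circle $|z|=\rho$, Lemma 4.3.1 (ii) gives
$$\langle h(\epsilon z)-h(z)\rangle=\langle(\epsilon-1)\alpha z^w\rangle=\bigl\langle((\epsilon-1)\alpha)^{1/p^j}z^{w'}\bigr\rangle.$$

The linear forms on $Z_w$ that kill $\alpha$ form a proper subspace. So we can choose a basis of $Z_w$ in which all coordinates of $\alpha$ are nonzero. Each coordinate of the last monomial then has norm $1$ on the circle.

By Lemma 1.1.1, in each coordinate of $h$ the term in $z^{w'}$ has norm $1/\eta$ at radius $\rho$, and all other terms have smaller norm. Each coordinate of $\psi$ thus satisfies the hypothesis of Lemma 2.2.4. Proposition 3.1.2 gives $\psi'$ with at most $n_w(w-w/p)$ finite branch points. This proves the claim.

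By (2), the coordinates of $\psi'-\psi$ are classes $[\phi]$ with
$$|\phi-1|_\tau\le(\tau/\rho)^{w+1}<\eta\tau^w\qquad(1\le\tau\le\sigma).$$
By Corollary 2.2.2, $\psi'-\psi=\langle h'\rangle^\sharp$ for an invariant polynomial $h'$ with $|h'|_\tau<\tau^w$ for $1\le\tau\le\sigma$. Put
$$B_w=B_{w-1}\cup B,\qquad\mathcal Y_w=\mathcal Y'+\psi',\qquad f'_w=f_w+h'.$$
Since $\rho>\sigma$, the set $B_w$ is disjoint from $D(\sigma)$. Over this disc,
$$\mathcal Y_w=E'^\sharp+\langle h'\rangle^\sharp=E(f'_1,\dots,f'_w)^\sharp.$$
This is (7).

When $w$ is the largest weight, $\mathcal Y_w$ restricts on $D(1)$ to the étale lifting of $E(f)$. Lemma 1.2.1 completes the proof. ∎

**Remark 5.1.2.** Step $w$ does not involve the higher weights. Hence a cover under a pro-$p$ group, bounded by a filtration of this type with finite quotients, lifts as a tower of Garuti liftings. The bound then holds at every level simultaneously.

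### 5.2 The Upper Bounds in Theorems B and D

Let $m=1$. The first inequality of Theorem B (i) follows from Theorem 5.1.1, Proposition 4.2.2 and Lemma 4.3.1 (i). The second follows from
$$\lfloor w/p\rfloor\le\frac{w-\lfloor w/p\rfloor}{p-1}.$$

Now let $m$ be arbitrary. The space $Z_w\otimes k$ is a sum of $n_w$ characters of $M$. Each of them contributes to $d$ the number of integers $l\le w$ which are prime to $p$ and lie in a given class modulo $m$.

That class contains at least $v-1$ integers in $[1,w]$. Among $v-1$ consecutive members of it, at most $\lfloor v/p\rfloor+1$ are divisible by $p$. Hence
$$\sum_wn_w\bigl(v-\lfloor v/p\rfloor\bigr)\le d+2n.$$
Since $\lceil v/p\rceil=\lceil w/mp\rceil$, Theorem 5.1.1 gives the first inequality of Theorem D. The second follows from
$$\sum_w\lceil v/p\rceil\le n+\frac{d+2n}{p-1}.\qquad∎$$

## §6. The Lower Bound

### 6.1 Counting Moduli

**Proposition 6.1.1.** *Let $N\ge1$. Let $\Sigma_N$ be the set of $f\in\mathbb M(k)$ such that $E(f)$ is connected and its local cover has $\nu\le N$. Then the closure of $\Sigma_N$ has dimension at most $N-1$.*

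*Proof.* Let $f\in\Sigma_N$. Let $Y_f\to\mathbb P^1_k$ be the smooth projective $G$-cover of the $t$-line defined by $E(f)$. Take a local Garuti lifting with at most $N$ branch points. By purity of the branch locus, it has at least one.

Patch this lifting with the étale lifting of $E(f)$. This is possible because both induce on the boundary the unramified extension with residue field $L$. We obtain a normal $G$-cover $Y'\to\mathbb P^1_{R'}$ whose special fibre is integral, with normalisation $Y_f$.

A translation of $T$ by an element of $\mathfrak m_{R'}$ does not change the special fibre. So we may assume:

$(*)$ the generic fibre is branched only at $0$, at $\infty$, and at no more than $N-1$ other points.

By the Riemann existence theorem, the $G$-covers satisfying $(*)$ form finitely many families, each of dimension at most $N-1$.

Stable maps to $\mathbb P^1$ of degree $|G|$ and bounded genus form a proper algebraic stack over $R$ with finite diagonal [Ab-Oo]. This stack admits a finite surjection from a scheme ([EHKV], Theorem 2.7). In that scheme, let $\mathcal H$ be the closure of the locus of covers satisfying $(*)$. It is proper and flat over $R$, so $\dim\mathcal H_k\le N-1$. Write $Y_h\to\mathbb P^1$ for the stable map at $h\in\mathcal H$.

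The generic fibre of $Y'$ specialises to a point $h\in\mathcal H(k)$. The Stein factorisation of its stable model is $Y'$. Hence $Y_f$ is the normalisation of a component of $Y_h$, compatibly with the maps to $\mathbb P^1$.

Let $W\subseteq\mathbb M\times\mathcal H_k$ be the set of pairs $(f,h)$, with $E(f)$ connected, that have this property. The property says that some geometric irreducible component of $E(f)\times_{\mathbb P^1}Y_h$ maps birationally both to $E(f)$ and to a component of $Y_h$. So $W$ is constructible.

For a given $h$ there are finitely many possibilities for the cover $Y_f$, and for the action of $G$ on it. By Proposition 4.2.2, there are finitely many $f$. Thus $\dim W\le N-1$. The projection of $W$ to $\mathbb M$ contains $\Sigma_N$. ∎

Taking $N=d$ proves the lower bounds in Theorems B and D.

*Proof of Theorem C.* (i) The two bounds of Theorem B coincide. Since $F^p=1$, the group $P$ has exponent $p$. Each branch point therefore contributes $|P|(1-1/p)$ to the generic different.

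(ii) The filtration is admissible, because $[\Gamma^{p^i},\Gamma^{p^{i'}}]\subseteq\Gamma^{p^{i+i'+1}}$ and $(\Gamma^{p^i})^p=\Gamma^{p^{i+1}}$. Each weight has multiplicity $r$, so
$$d=r\bigl(p^{j-1}w-\lfloor w/p\rfloor\bigr).$$

Let $g\in\Gamma\setminus\Gamma^p$. The Witt vector $(z^w,0,\dots,0)$ defines a cyclic torsor with jumps $w,pw,\dots,p^{j-1}w$. Identify its group with the image of $\langle g\rangle$ in $P$, and induce it to $P$. The resulting torsor is bounded by the filtration. It attains every weight, since $g^{p^i}\notin\Gamma^{p^{i+1}}$.

By Lemma 4.3.1 (i), none of the polynomials $\alpha_{p^iw}$ vanishes identically. For general $f$, Theorem 5.1.1 therefore gives $\nu\le d+1+\lfloor w/p\rfloor$. The lower bound is Theorem B (ii). ∎

### 6.2 Examples and Questions

**Example 6.2.1.** Let $G=(\mathbb Z/p\mathbb Z)^n$, with a single weight $w$ prime to $p$. Put $\mu=\lfloor w/p\rfloor$. The general cover satisfies
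$$n(w-\mu)+1\le\nu\le n(w-\mu)+\mu+1.$$
We have $\delta_k=(p^n-1)(w+1)$, and every Garuti lifting has $\delta_K\ge p^{n-1}(p-1)\nu$. Since $w-\mu\ge(w+1)/2$, we get $\delta_K\ge\frac n4\,\delta_k$. So the constant in Theorem A must depend on the group.

**Example 6.2.2.** Let $G$ be the Heisenberg group of order $p^3$. Give two generators the weights $a\le b$, and give the centre the weight $c$, where $a+b\le c<p$. The general cover has $\nu=a+b+c+1$. Its least generic different is $p^2(p-1)(a+b+c+1)$.

**Questions 6.2.3.** (i) What is the exact value of $\nu$ for the general cover in Example 6.2.1, when $n\ge2$ and $w>p$?

(ii) Let $L$ be a $p$-group cover with upper jumps $u_1,\dots,u_n$, counted with multiplicity. Theorem B gives $\nu(L)\le1+\sum u_i$ when the ramification filtration is admissible. Does this hold for every $L$?

## References

[Ab-Oo] Abramovich, D., and Oort, F. Stable maps and Hurwitz schemes in mixed characteristics. Contemp. Math. 276 (2001), 89–100.

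[Ab-Sa] Abbes, A., and Saito, T. Ramification of local fields with imperfect residue fields. Amer. J. Math. 124 (2002), 879–920.

[Ch-Gu-Ha] Chinburg, T., Guralnick, R., and Harbater, D. The local lifting problem for actions of finite groups on curves. Ann. Sci. École Norm. Sup. 44 (2011), 537–605.

[De] Deligne, P. Les corps locaux de caractéristique $p$, limites de corps locaux de caractéristique $0$. Représentations des groupes réductifs sur un corps local, Hermann, 1984, 119–157.

[EHKV] Edidin, D., Hassett, B., Kresch, A., and Vistoli, A. Brauer groups and quotient stacks. Amer. J. Math. 123 (2001), 761–777.

[Ga] Garuti, M. Prolongement de revêtements galoisiens en géométrie rigide. Compositio Math. 104 (1996), 305–331.

[Gr-Ma] Green, B., and Matignon, M. Liftings of Galois covers of smooth curves. Compositio Math. 113 (1998), 237–272.

[Hat] Hattori, S. Ramification theory and perfectoid spaces. Compositio Math. 150 (2014), 798–834.

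[Hay] Hayashi, T. The strong Oort conjecture in odd characteristic. arXiv:2612.26207.

[Ka-Ra] Kalita, J., and Ray, A. The refined local lifting conjecture for metacyclic groups. arXiv:2611.29297.

[Kat] Katz, N. Local-to-global extensions of representations of fundamental groups. Ann. Inst. Fourier 36 (1986), no. 4, 69–106.

[Ke-Li] Kedlaya, K., and Liu, R. Relative $p$-adic Hodge theory: foundations. Astérisque 371 (2015).

[La] Lazard, M. Sur les groupes nilpotents et les anneaux de Lie. Ann. Sci. École Norm. Sup. 71 (1954), 101–190.

[Ob-We] Obus, A., and Wewers, S. Cyclic extensions and the local lifting problem. Ann. of Math. 180 (2014), 233–284.

[Pa] Passi, I. B. S. Group rings and their augmentation ideals. Lecture Notes in Math. 715, Springer, 1979.

[Po] Pop, F. The Oort conjecture on lifting covers of curves. Ann. of Math. 180 (2014), 285–322.

[Pr] Pries, R. Equiramified deformations of covers in positive characteristic. arXiv:math/0403056.

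[Sa] Saïdi, M. Fake liftings of Galois covers between smooth curves. arXiv:1010.1311.

[Sc] Scholze, P. Perfectoid spaces. Publ. Math. IHÉS 116 (2012), 245–313.

[Se] Serre, J.-P. Local fields. Graduate Texts in Math. 67, Springer, 1979.

[Wi] Witt, E. Konstruktion von galoisschen Körpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$. J. Reine Angew. Math. 174 (1936), 237–245.
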